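% Claude. Autonomous unpublished manuscript
\input amstex

\documentstyle{amsppt}

\def\normo#1{\left\|#1\right\|}
\def\Z{\Bbb Z}
\def\R{\Bbb R}

\topmatter

\title
The Weiss Conjecture and Wolff's Inequality for Positive Semigroups on $L_p$
\endtitle

\abstract
We prove the Weiss conjecture for positive observation operators of
positive analytic contraction semigroups on $L_p$, $1<p<\infty$, with
outputs in any Banach lattice.  For $p<2$ it is false for general
observation operators.  The same argument gives the inequalities of Wolff
and of Muckenhoupt and Wheeden for every positive contraction semigroup on
$L_p$, with no symmetry, analyticity or geometric hypothesis.  Examples show
that the first result needs analyticity, and that both need contractivity.
\endabstract

\endtopmatter

\document

Let $T_t=e^{tA}$ be a bounded strongly continuous semigroup on a Banach
space $X$, and write $R_\lambda=(\lambda-A)^{-1}$.  An observation operator
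is a map $C:D(A)\to Y$ into a Banach space that is linear and bounded for the
graph norm.  For $0<\beta<1$ and $1\le r<\infty$, consider the resolvent
condition
$$ \normo{CR_\lambda}\le K\lambda^{\beta-1}\qquad(\lambda>0) \tag 1 $$
and the admissibility condition
$$ \left(\int_0^\infty\normo{t^\beta CT_tx}^r\,{dt\over t}\right)^{1/r}
   \le K'\normo x\qquad(x\in D(A)). \tag 2 $$
When $\beta=1/r$, condition (2) says that the output $CT_tx$ lies in
$L_r(0,\infty;Y)$.  By H\"older's inequality, (2) gives
$$ \int_{2^k}^{2^{k+1}}\normo{CT_tx}\,dt\le 2K'2^{k(1-\beta)}\normo x
   \qquad(k\in\Z). $$
Multiplying by $e^{-2^k\lambda}$ and summing, we obtain (1).

G.~Weiss \cite{W} conjectured the converse for Hilbert spaces, with $r=2$,
$\beta=1/2$, and the resolvent bound assumed throughout the right half-plane.
For contraction semigroups the conjecture is true if $Y$ is finite dimensional
\cite{JP} or if the semigroup is bounded analytic \cite{L}.  It is false in
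general \cite{JPP}, \cite{JZ}.  For bounded analytic semigroups on Banach
spaces, (1) implies (2) for all $C$ exactly when $A$ satisfies a
Littlewood--Paley estimate with exponent $r$ \cite{HK}.  No such estimate holds
with $r<2$, even for the heat semigroup on $L_p(\R)$.  See \cite{PS} for a
survey of the case $r\ne2$.

In many applications the semigroup is positive, $Y$ is a Banach lattice, and
$C$ is positive, meaning that $Cx\ge0$ whenever $0\le x\in D(A)$.
Admissibility for such systems is studied in \cite{AGPS} and \cite{GLLC}, mainly
at the endpoint exponents.  Here we decide the Weiss conjecture for positive
systems on $L_p$.  It holds if the semigroup is both contractive and bounded
analytic, and it fails under either hypothesis alone.  Throughout, $L_p$ is
taken over a sigma-finite measure space, $1<p<\infty$, $1/p+1/q=1$, and all
semigroups are strongly continuous.

\proclaim{Theorem 1}  Let $T_t$ be a bounded analytic semigroup of positive
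contractions on $L_p$, and let $C$ be a positive observation operator with
values in a Banach lattice.  Let $0<\beta<1$ and $p\le r<\infty$.  Then
{\rm(1)} and {\rm(2)} are equivalent.
\endproclaim

For $r\ge\max(p,2)$ this also follows from \cite{HK} and known square function
estimates.  The new range is $p\le r<2$, where the statement is false without
the positivity of $C$.  The restriction $r\ge p$ is necessary, as one sees from
$A=-\operatorname{diag}(2^k)$ and $C=(-A)^\beta$ on $\ell_p$.

The proof rests on a decomposition that is valid for all positive contraction
semigroups.  It has a second consequence.

\proclaim{Theorem 2}  Let $T_t$ be a semigroup of positive contractions on
$L_p$, and let $\beta>0$.  Let $(f_t)_{t>0}$ be non-negative elements of $L_p$
with $T_sf_t=f_{s+t}$.  Then
$$ \normo{\int_0^\infty t^{\beta}f_t\,{dt\over t}}_p
   \le c\normo{\sup_{k\in\Z}\int_{2^k}^{2^{k+1}}t^{\beta}f_t\,{dt\over t}}_p
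   \le c\left(\int_0^\infty\normo{t^\beta f_t}_p^p\,{dt\over t}\right)^{1/p},$$
where $c$ depends only on $p$ and $\beta$.
\endproclaim

Take $f_t=e^{t\Delta}\mu$, where $\mu$ is a finite positive measure on $\R^d$
and $2\beta<d$.  The function on the left is then a Riesz potential of $\mu$.
Its comparison with the middle term is the inequality of Muckenhoupt and
Wheeden \cite{MW}, and its comparison with the last term is Wolff's inequality
\cite{HW}.  Those results, and their extensions in \cite{JPW} and \cite{COV},
depend on balls or dyadic cubes.  Theorem~2 applies, for example, to every
strongly continuous Markov semigroup on $L_p$ of a subinvariant measure, whether
or not it is reversible or has a kernel.

We need three lemmas.  The first is the maximal theorem of Le~Merdy and Xu
\cite{LX}.

\proclaim{Lemma 3}  Let $T_t$ be a bounded analytic semigroup of positive
contractions on $L_p$.  Then there is a constant $c$ such that
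$\normo{\sup_{t\ge0}|T_tx|}_p\le c\normo x_p$ for all $x\in L_p$.
\endproclaim

For $k\in\Z$, set
$$ D_k=2^{-k}\int_{2^k}^{2^{k+1}}T_t\,dt,\qquad
   H_k=2^{-k}\int_{2^{k-1}}^{2^{k+1}}T_t\,dt=\tfrac12D_{k-1}+D_k .$$
These operators map $L_p$ into $D(A)$.  The next lemma is the main step.  It
bounds an average at one scale by an average at a much larger scale, with a
constant that does not depend on the gap between the scales.  The error terms
take the place of the stopping cubes of dyadic analysis.  They are summed by a
telescoping argument of the kind familiar from martingale cotype.

\proclaim{Lemma 4}  Let $T_t$ be a semigroup of positive contractions on $L_p$.
Let $0\le x\in L_p$, and let $n\ge2$ and $N\ge0$ be integers.  Then there are
non-negative $g_k\in L_p$, for $k\ge-N$, such that
$$ D_kx\le6H_{k+n}x+H_kg_k\qquad\text{and}\qquad
   \sum_{k\ge-N}\normo{g_k}_p^p\le(n+2)c_p\normo x_p^p .$$
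Here $c_p$ depends only on $p$.
\endproclaim

\demo{Proof}
There is a constant $c_p$ such that, for all $a,b\ge0$,
$$ (a-2b)_+^p\le c_p\left({a^p+b^p\over2}-\left({a+b\over2}\right)^p\right).
   \tag 3 $$
Indeed, the bracket is non-negative by convexity.  If $a>2b$ we may take $a=1$,
and the bracket is continuous and strictly positive for $0\le b\le1/2$.

Put $m=n+2$.  Let $x_k=x$ for $-N\le k<-N+m$, and for $k\ge-N$ define
$$ x_{k+m}=\tfrac12(x_k+D_{k+n-1}x_k),\qquad g_k=(x_k-2D_{k+n-1}x_k)_+ .$$
Since $D_{k+n-1}$ is a positive contraction, (3) gives
$$ \normo{g_k}_p^p\le c_p\left(\normo{x_k}_p^p-\normo{x_{k+m}}_p^p\right).$$
Summing over $k$ proves the second assertion.

By induction, $x_k=\int T_sx\,d\nu_k(s)$ for a probability measure $\nu_k$ on
$[0,2^{k-1}]$.  This is because the passage from $x_k$ to $x_{k+m}$ extends the
support by at most $2^{k+n}$, and $2^{k-1}+2^{k+n}\le2^{k+m-1}$.  For each
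$s\in[0,2^{k-1}]$, the interval $[2^{k-1}+s,2^{k+1}+s]$ contains
$[2^k,2^{k+1}]$.  Hence $D_kx\le H_kx_k$, and so
$$ D_kx\le2H_kD_{k+n-1}x_k+H_kg_k .$$

Finally, $H_kD_{k+n-1}x_k=\int\kappa(t)T_tx\,dt$, where $\kappa$ is the
convolution of the uniform probability density on $[2^{k+n-1},2^{k+n}]$ with a
positive measure of mass $3/2$ on $[0,2^{k+2}]$.  Thus
$\kappa\le3\cdot2^{-k-n}$.  As $n\ge2$, the function $\kappa$ vanishes outside
$[2^{k+n-1},2^{k+n+1}]$.  Therefore $H_kD_{k+n-1}x_k\le3H_{k+n}x$.
\enddemo

From now on, given $\beta>0$, we fix $n\ge2$ with $6\cdot2^{(1-n)\beta}\le1/4$.
We will use the following observation twice.  Suppose that non-negative numbers
satisfy $b_k\le\frac14(b_{k+n-1}+b_{k+n})+d_k$ for $|k|\le N$, and let $s\ge1$.
Taking $\ell_s$ norms and absorbing half of the left hand side gives
$$ \Bigl(\sum_{|k|\le N}b_k^s\Bigr)^{1/s}\le
   \Bigl(\sum_{N<k\le N+n}b_k^s\Bigr)^{1/s}
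   +2\Bigl(\sum_{|k|\le N}d_k^s\Bigr)^{1/s}. \tag 4 $$

Also, for any bounded positive semigroup we have
$0\le D_k\le H_k\le e^2\lambda R_\lambda$ with $\lambda=2^{-k}$.  So if $C$ is
positive and satisfies (1), then
$$ \normo{CD_kg}\le\normo{CH_kg}\le e^2K2^{-k\beta}\normo g_p\qquad(g\ge0).
   \tag 5 $$
For contractions, this uniform bound improves to a summable one.

\proclaim{Lemma 5}  Let $T_t$ be a semigroup of positive contractions on $L_p$,
and let $C$ be a positive observation operator satisfying {\rm(1)}.  Then for
$x\ge0$,
$$ \Bigl(\sum_{k\in\Z}\normo{2^{k\beta}CD_kx}^p\Bigr)^{1/p}\le cK\normo x_p,$$
where $c$ depends only on $p$ and $\beta$.
\endproclaim

\demo{Proof}
Put $b_k=2^{k\beta}\normo{CD_kx}$.  All terms in the first inequality of Lemma~4
are non-negative elements of $D(A)$, so we may apply $C$ and take norms.  By (5)
and the choice of $n$,
$$ b_k\le\tfrac14(b_{k+n-1}+b_{k+n})+e^2K\normo{g_k}_p\qquad(|k|\le N).$$
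Moreover, (5) gives $b_k\le e^2K\normo x_p$ for every $k$.  Hence (4) yields
$$ \Bigl(\sum_{|k|\le N}b_k^p\Bigr)^{1/p}
   \le e^2K\left(n^{1/p}+2((n+2)c_p)^{1/p}\right)\normo x_p .$$
Now let $N\to\infty$.
\enddemo

\demo{Proof of Theorem~1}
We have seen that (2) implies (1).  Assume (1).  By analyticity $CT_t$ is bounded
on $L_p$ for $t>0$, so it is enough to estimate the integral in (2) for
$0\le x\in L_p$.  Let $x^*=\sup_{t\ge0}T_tx$.  If $2^{k+1}\le t\le2^{k+2}$, then
$$ 0\le T_tx=2^{-k}\int_{2^k}^{2^{k+1}}T_sT_{t-s}x\,ds\le D_kx^* .$$
Both $T_tx$ and $D_kx^*$ lie in $D(A)$, and so $0\le CT_tx\le CD_kx^*$.  Since
$r\ge p$, it follows that
$$ \left(\int_0^\infty\normo{t^\beta CT_tx}^r\,{dt\over t}\right)^{1/r}
   \le4^\beta\Bigl(\sum_{k\in\Z}\normo{2^{k\beta}CD_kx^*}^p\Bigr)^{1/p}.$$
By Lemmas~5 and~3, this is at most a constant times $K\normo x_p$.
\enddemo

\demo{Proof of Theorem~2}
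The second inequality follows by bounding the supremum by the $\ell_p$ sum and
applying H\"older's inequality on each interval.  For the first, let $c$ denote
constants depending only on $p$ and $\beta$, and put
$$ a_k=2^{k(\beta-1)}\int_{2^k}^{2^{k+1}}f_t\,dt,\qquad a=\sup_{k\in\Z}a_k .$$
We must show that $\normo{\sum_ka_k}_p\le c\normo a_p$.  We first prove that, for
every $N$,
$$ \Bigl\|\sum_{|k|\le N}a_k\Bigr\|_p^p\le c\sum_{|k|\le N+n}\normo{a_k}_p^p .
   \tag 6 $$

Replacing $f_t$ by $f_{t+\varepsilon}$ replaces $a_k$ by $T_\varepsilon a_k$,
which tends to $a_k$ as $\varepsilon\to0$.  So in proving (6) we may suppose that
$f_t=T_tf$ with $0\le f\in L_p$.  Then $a_k=2^{k\beta}D_kf$.

Let $0\le x\in L_q$ have norm one, and put $b_k=\langle x,a_k\rangle$.  Apply
Lemma~4 to $x$ and the adjoint semigroup on $L_q$, and pair the resulting
inequality with $2^{k\beta}f$.  This gives
$$ b_k\le\tfrac14(b_{k+n-1}+b_{k+n})
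   +2^\beta\normo{g_k}_q\left(\normo{a_{k-1}}_p+\normo{a_k}_p\right)
   \qquad(|k|\le N),$$
where $\sum\normo{g_k}_q^q\le(n+2)c_q$.  Now use (4) with $s=1$, the bound
$b_k\le\normo{a_k}_p$ for $N<k\le N+n$, and H\"older's inequality.  We obtain
$$ \sum_{|k|\le N}\langle x,a_k\rangle
   \le c\Bigl(\sum_{|k|\le N+n}\normo{a_k}_p^p\Bigr)^{1/p}.$$
Taking the supremum over $x$ proves (6).

Let $S_N=\|\sum_{|k|\le N}a_k\|_p$, which is finite.  Since
$a_k^p\le a^{p-1}a_k$, inequality (6) and H\"older's inequality give
$$ S_N^p\le c\normo a_p^{p-1}S_N+2nc\normo a_p^p .$$
As $p>1$, this implies $S_N\le c\normo a_p$.  Monotone convergence completes the
proof.
\enddemo

It is natural to ask what remains of Theorem~1 for an arbitrary bounded positive
semigroup.  If the outputs lie in an $L_p$ space, then (1) turns out to mean
exactly that (2) holds on each dyadic interval separately.

\proclaim{Theorem 6}  Let $T_t$ be a bounded positive semigroup on $L_p$, let $C$
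be a positive observation operator with values in an $L_p$ space, and let
$0<\beta<1$.  Then {\rm(1)} holds if and only if there is a constant $c$ such
that
$$ \int_a^b\normo{t^\beta CT_tx}_p^p\,{dt\over t}
   \le c\left(1+\log{b\over a}\right)\normo x_p^p
   \qquad(0<a<b,\ x\in D(A)). $$
\endproclaim

\demo{Proof}
The argument given above for deriving (1) used only one dyadic interval at a
time, so the displayed estimate implies (1).

For the converse we use the following convolution estimate of Montgomery-Smith
\cite{M} and Weis \cite{We}.  If $Q(s)$ is a strongly continuous family of
positive operators on $L_p$, indexed by a compact interval, then convolution with
$Q$ on $L_p(\R;L_p)$ has norm at most $\normo{\int Q(s)\,ds}$.  By passing to a
direct sum, this also holds for operators between two $L_p$ spaces.

Assume (1), and let $M=\sup_t\normo{T_t}$.  For $\mu>0$, the operator
$C_\mu=\mu CR_\mu$ is bounded and positive.  Let $Q(s)=2^{-k}C_\mu T_s$ for
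$2^k\le s\le2^{k+1}$.  Then $\int Q(s)\,ds=CD_k\mu R_\mu$, which by (5) has norm
at most $e^2KM2^{-k\beta}$.  Let $h(u)=T_ux$ for $0\le u\le2^{k+2}$, and let
$h(u)=0$ otherwise.  For $2^{k+1}\le t\le2^{k+2}$ we have $(Q*h)(t)=C_\mu T_tx$.
Therefore
$$ \int_{2^{k+1}}^{2^{k+2}}\normo{C_\mu T_tx}_p^p\,dt
   \le(e^2KM^2)^p\,2^{-k\beta p}\,2^{k+2}\normo x_p^p .$$
If $x\in D(A)$, then $C_\mu T_tx\to CT_tx$ as $\mu\to\infty$.  Apply Fatou's
lemma, and sum over the dyadic intervals that meet $[a,b]$.
\enddemo

Our last result shows that the logarithm in Theorem~6 is sharp, and that neither
analyticity nor contractivity can be omitted from Theorem~1.  Part (iii) uses
multipliers of a conditional basis of Babenko's type.  Conditional bases were
used against the Weiss conjecture in \cite{JZ}, and to construct positive
analytic semigroups in \cite{F}.  Here the basis vectors and the tail projections
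must both be positive.

\proclaim{Theorem 7}  Let $r=p$ and $\beta=1/p$.  In each of the following cases
there are a positive semigroup on an $L_p$ space and a positive observation
operator for which {\rm(1)} holds and {\rm(2)} fails.
\roster
\item"(i)" The semigroup is contractive and $Y=\ell_p$.  In this example the
logarithm in Theorem~6 is attained.
\item"(ii)" The semigroup is contractive, $Y$ is one dimensional, and $p<2$.
\item"(iii)" The semigroup is bounded analytic and $Y$ is one dimensional.  In
this example the conclusion of Theorem~2 fails for the adjoint semigroup on
$L_q$.
\endroster
\endproclaim

\demo{Proof}
For (i) and (ii), let $T_t$ be the right shift on $L_p(0,1)$.  Thus
$T_tx(s)=x(s-t)$ for $s>t$, and $T_tx(s)=0$ otherwise.  Put $s_k=2^{-k}$ and
$Cx=(x(s_k))_{k\ge0}$.  By H\"older's inequality,
$$ |R_\lambda x(s_k)|^p\le\min(s_k,1/\lambda)^{p-1}
   \int_0^{s_k}e^{-\lambda(s_k-u)}|x(u)|^p\,du .$$
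The numbers $s_k^{p-1}$ with $s_k\le1/\lambda$ have sum at most $c\lambda^{1-p}$.
The remaining points $s_k$ are $1/\lambda$-separated, so for each $u$ the sum of
$e^{-\lambda(s_k-u)}$ over those with $s_k>u$ is at most $2$.  Hence
$\normo{CR_\lambda x}_{\ell_p}^p\le c\lambda^{1-p}\normo x_p^p$, which is (1).

Now let $0\ne x\in D(A)$ be supported in $(0,2^{-N})$.  For $k<N$, the $k$th
coordinate of $CT_tx$ is supported in $[s_{k+1},s_k]$ as a function of $t$, and
its $L_p$ norm is $\normo x_p$.  So
$$ \int_{2^{-N}}^1\normo{CT_tx}_{\ell_p}^p\,dt\ge N\normo x_p^p ,$$
which proves (i).

If $p<2$, choose a non-negative sequence $(w_k)\in\ell_q\setminus\ell_p$, and let
$C'x=\sum w_kx(s_k)$.  Then $C'$ satisfies (1) by H\"older's inequality.  For
non-negative $x$ as above, $\int|C'T_tx|^p\,dt\ge\sum_{k<N}w_k^p\normo x_p^p$.
This proves (ii).

For (iii), fix $0<\alpha<1/p$, and write
$$ (1-z)^{-\alpha}=\sum_{m\ge0}u_mz^m,\qquad
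   (1-z)^\alpha=1-\sum_{m\ge1}v_mz^m .$$
The coefficients $u_m$ and $v_m$ are positive, and are comparable to
$(m+1)^{\alpha-1}$ and $m^{-1-\alpha}$ respectively.  Below, $c$ denotes positive
constants that are independent of $N$.

On $\ell_q^N$, consider the upper triangular matrices $G=(u_{k-j})_{j\le k}$ and
$V=(v_{k-j})_{j<k}$, so that $G^{-1}=I-V$.  The columns $\phi_1,\dots,\phi_N$ of
$G$ are non-negative, and $\normo{\phi_k}_q\le c$ because $(1-\alpha)q>1$.  Let
$\Pi_l$ be the projection onto the coordinates $l,\dots,N$.  Since
$\Pi_lV=\Pi_lV\Pi_l$, we have
$$ P_l:=G\Pi_lG^{-1}=\Pi_l+G(I-\Pi_l)V\Pi_l\ge0 .$$

The non-zero entries of the last term lie in rows $l-i$ and columns $l-1+j$ with
$i,j\ge1$, and they are
$$ \kappa(i,j)=\sum_{m=0}^{i-1}u_mv_{i+j-1-m}
   \le c\,{i^\alpha j^{-\alpha}\over i+j}.$$
To see the inequality, note that the terms with $m<i/2$ contribute at most
$ci^\alpha(i+j)^{-1-\alpha}$, and the others contribute at most
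$ci^{\alpha-1}\min(j^{-\alpha},ij^{-1-\alpha})$.  As $0<\alpha<1/p$, it follows
that
$$ \sum_j\kappa(i,j)j^{-1/q}\le ci^{-1/q},\qquad
   \sum_i\kappa(i,j)i^{-1/p}\le cj^{-1/p}.$$
By Schur's test, $\normo{P_l}\le c$ on $\ell_q^N$.

For scalars $m_1,\dots,m_N$, with $m_0=0$, we have
$$ G\operatorname{diag}(m_k)G^{-1}=\sum_{l=1}^N(m_l-m_{l-1})P_l . \tag 7 $$
Let $\lambda_{N,k}=2^{N^2-k}$ for $1\le k\le N$.  As $N$ and $k$ vary, these are
distinct powers of $2$.  Put $B_N=-G\operatorname{diag}(\lambda_{N,k})G^{-1}$.
The numbers $e^{-t\lambda_{N,k}}$ increase with $k$, so (7) shows that $e^{tB_N}$
is positive and has norm at most $c$.  Since $se^{-s}$ has bounded variation on
$[0,\infty)$, (7) also gives $\normo{tB_Ne^{tB_N}}\le c$.  Therefore
$S_t=\bigoplus_Ne^{tB_N}$ is a positive bounded analytic semigroup on
$\ell_q=(\bigoplus_N\ell_q^N)_q$.  The same is true of $T_t=S_t^*$ on $\ell_p$.

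Write $\phi_{N,k}$ for the vector $\phi_k$ in the $N$th block, and define
$$ Cx=\sum_{N,k}\lambda_{N,k}^\beta\langle\phi_{N,k},x\rangle
   \qquad(x\in D(A)).$$
We have $\langle\phi_{N,k},R_\lambda x\rangle
=\langle\phi_{N,k},x\rangle/(\lambda+\lambda_{N,k})$.  So the series converges
absolutely on $D(A)$, the functional $C$ is positive, and
$$ |CR_\lambda x|\le c\sum_{m\in\Z}{2^{m\beta}\over\lambda+2^m}\normo x_p
   \le c\lambda^{\beta-1}\normo x_p .$$
Thus (1) holds.

Let $x_N$ be the indicator function of the $N$th block.  Then $x_N\in D(A)$,
$\normo{x_N}_p^p=N$, and $\langle\phi_{N,k},x_N\rangle\ge ck^\alpha$.  On the
interval $1\le t\lambda_{N,k}\le2$ we get $t^\beta CT_tx_N\ge ck^\alpha$.  Hence
$$ \int_0^\infty|t^\beta CT_tx_N|^p\,{dt\over t}
   \ge cN^{\alpha p}\normo{x_N}_p^p ,$$
and (2) fails.

Finally, let $f=\sum_{k=1}^N\lambda_{N,k}^\beta\phi_{N,k}\ge0$.  Pairing with
$x_N$ shows that
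$$ \normo{\int_0^\infty t^\beta S_tf\,{dt\over t}}_q
   =\Gamma(\beta)\Bigl\|\sum_{k=1}^N\phi_{N,k}\Bigr\|_q\ge cN^{\alpha+1/q}.$$
On the other hand,
$\normo{t^\beta S_tf}_q\le c\sum_k(t\lambda_{N,k})^\beta e^{-t\lambda_{N,k}}$.
This sum is bounded uniformly in $t$ and $N$, and its integral with respect to
$dt/t$ is $N\Gamma(\beta)$.  So
$\int_0^\infty\normo{t^\beta S_tf}_q^q\,dt/t\le cN$, and the conclusion of
Theorem~2 fails for $S_t$.
\enddemo

One special case is not decided here: one dimensional outputs for positive
contraction semigroups that are not analytic, when $r=p>2$ and $\beta=1/p$.  The
corresponding statement is true for $p=2$ by \cite{JP}, and false for $1<p<2$ by
Theorem~7(ii).

\Refs
\widestnumber\key{AGPS}

\ref\key AGPS \by S.~Arora, J.~Gl\"uck, L.~Paunonen and F.L.~Schwenninger
\paper Limit-case admissibility for positive infinite-dimensional systems
\paperinfo arXiv:2404.01275\endref

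\ref\key COV \by C.~Cascante, J.M.~Ortega and I.E.~Verbitsky
\paper Nonlinear potentials and two weight trace inequalities for general dyadic
and radial kernels \jour Indiana Univ. Math. J. \vol 53 \yr 2004\endref

\ref\key F \by S.~Fackler
\paper Maximal regularity: positive counterexamples on UMD-Banach lattices and
exact intervals for the negative solution of the extrapolation problem
\paperinfo arXiv:1411.4240\endref

\ref\key GLLC \by Y.~El~Gantouh, Y.~Liu, J.~Lu and J.~Cao
\paper Admissibility of control operators for positive semigroups and robustness
of input-to-state stability \paperinfo arXiv:2503.04097\endref

\ref\key HK \by B.H.~Haak and P.C.~Kunstmann
\paper Weighted admissibility and wellposedness of linear systems in Banach spaces
\jour SIAM J. Control Optim. \vol 45 \yr 2007\endref

\ref\key HW \by L.I.~Hedberg and T.H.~Wolff
\paper Thin sets in nonlinear potential theory
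\jour Ann. Inst. Fourier \vol 33 \yr 1983\endref

\ref\key JP \by B.~Jacob and J.R.~Partington
\paper The Weiss conjecture on admissibility of observation operators for
contraction semigroups \jour Integral Equations Operator Theory
\vol 40 \yr 2001\endref

\ref\key JPP \by B.~Jacob, J.R.~Partington and S.~Pott
\paper Admissible and weakly admissible observation operators for the right shift
semigroup \jour Proc. Edinburgh Math. Soc. \vol 45 \yr 2002\endref

\ref\key JPW \by B.~Jawerth, C.~P\'erez and G.~Welland
\paper The positive cone in Triebel--Lizorkin spaces and the relation among
potential and maximal operators \jour Contemp. Math. \vol 107 \yr 1990\endref

\ref\key JZ \by B.~Jacob and H.~Zwart
\paper Counterexamples concerning observation operators for $C_0$-semigroups
\jour SIAM J. Control Optim. \vol 43 \yr 2004\endref

\ref\key L \by C.~Le~Merdy
\paper The Weiss conjecture for bounded analytic semigroups
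\jour J. London Math. Soc. \vol 67 \yr 2003\endref

\ref\key LX \by C.~Le~Merdy and Q.~Xu
\paper Maximal theorems and square functions for analytic operators on
$L^p$-spaces \jour J. London Math. Soc. \vol 86 \yr 2012\endref

\ref\key M \by S.~Montgomery-Smith
\paper Stability and dichotomy of positive semigroups on $L_p$
\jour Proc. Amer. Math. Soc. \vol 124 \yr 1996\endref

\ref\key MW \by B.~Muckenhoupt and R.L.~Wheeden
\paper Weighted norm inequalities for fractional integrals
\jour Trans. Amer. Math. Soc. \vol 192 \yr 1974\endref

\ref\key PS \by P.~Preu{\ss}ler and F.L.~Schwenninger
\paper On checking $L^p$-admissibility for parabolic control systems
\paperinfo arXiv:2404.06250\endref

\ref\key W \by G.~Weiss
\paper Two conjectures on the admissibility of control operators
\inbook Estimation and Control of Distributed Parameter Systems (Vorau, 1990)
\publ Birkh\"auser \yr 1991\endref

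\ref\key We \by L.~Weis
\paper A short proof for the stability theorem for positive semigroups on
$L_p(\mu)$ \jour Proc. Amer. Math. Soc. \vol 126 \yr 1998\endref

\endRefs

\enddocument
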